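# Exact superposition of two oblique cnoidal waves in the first-order (2+1)-dimensional Boussinesq equations for an ideal fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** When both horizontal variables are scaled alike, the Euler equations for an ideal fluid give, at first order, a pair of (2+1)-dimensional Boussinesq equations. The traveling waves obtained for this pair by Rozmej and Karczewska are plane waves, and they satisfy it up to second-order terms. We prove that the pair has exact doubly periodic traveling waves whose surface is, to leading order, the sum of two cnoidal waves running in different directions. Both wavelengths and both elliptic parameters are arbitrary. The waves exist for every sufficiently small long-wave parameter and for all crossing angles outside a set of arbitrarily small measure. The same holds for the associated scalar equation, which is the Benney–Luke equation.

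## 1 Introduction

Long waves on shallow water often arrive from two directions and form a steady periodic pattern. A model for such crossing waves must treat both horizontal directions equally. Rozmej and Karczewska [1] studied the first-order Boussinesq system with this property. They reduced it to one equation for the bottom potential and found solitary, cnoidal and "superposition" solutions. Each of these depends on a single phase $kx+ly-\omega t$. They concluded that small waves of the model are analogous to (1+1)-dimensional ones.

The reduced equation goes back to Benney and Luke [2], who derived it to study the oblique interaction of waves by a formal expansion. Miles [3] developed this theory for solitary waves. Pego and Quintero proved the existence of lumps at low speeds [4]. In [5] they described all small supercritical waves that are periodic in one direction. They left open whether doubly periodic waves can be found, and asked for a description of traveling waves as nonlinear superpositions of oblique waves. Quintero and Montes [6] extended the method of [5] to some Boussinesq systems.

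Doubly periodic waves are known in related problems. Chen and Iooss [7, 8] constructed them for a different, semilinear Boussinesq system. Iooss and Plotnikov [9, 10] solved the small divisor problem for gravity waves on deep water. Recent results cover gravity-capillary waves on shear flows [11] and the persistence of small two-gap solutions of the KP equation [12]. All these waves are sinusoidal at leading order.

Here we prove that **two cnoidal waves of arbitrary elliptic parameters, crossing at a finite angle, can be superposed exactly**. The result holds for the unreduced system, which is quasilinear. It also holds for the Benney–Luke equation, where it answers the first question of [5] and, for these waves, the second. We know of no earlier existence proof for such waves in either model.

Several tools are borrowed. We use Hamilton's Nash–Moser theorem [13] and Herman's way of fixing rotation numbers by parameters (see [14]). Straightening a vector field before inverting the linearized operator follows [9, 10]. Separation of small divisors goes back to Craig and Wayne [15], and off-diagonal decay norms are used as in [16]. The additional difficulty is that the limit problem has infinitely many exact resonances, and that the nonlinearity is of the same order as the dispersion.

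Section 2 presents the equations. Section 3 recalls the plane waves and proves the property of them that we need. Section 4 contains the theorem, its proof and examples.

## 2 Model description

Let $\eta$ be the surface elevation and $f$ the velocity potential at the bottom. With $X=(x,y)$, the system of [1] is

$$
\begin{aligned}
\eta_t+\Delta f+\alpha\nabla\cdot(\eta\nabla f)-a\beta\Delta^2f&=0,\\
\eta+f_t+\tfrac{\alpha}{2}|\nabla f|^2-b\beta\Delta f_t&=0 .
\end{aligned}\tag{1}
$$

The ideal fluid has $a=\frac16$, $b=\frac12$. We allow any $0<a<b$. Eliminating $\eta$ and dropping second-order terms gives the Benney–Luke equation

$$
\Delta f-f_{tt}-\alpha\left[f_t\Delta f+(|\nabla f|^2)_t\right]-\beta\left[a\Delta^2f-b\Delta f_{tt}\right]=0, \tag{2}
$$

for which $\eta$ is defined by the second equation in (1). Rescaling $\eta$ and $f$ by $\beta/\alpha$, we may assume $\alpha=\beta=:\delta$.

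Take wave vectors $K_1=\kappa_1(1,0)$ and $K_2=\kappa_2(\cos\vartheta,\sin\vartheta)$, with $0<\vartheta<\pi$. We look for

$$
f=U\cdot X-Bt+\varphi(\theta_1,\theta_2),\qquad \theta_j=K_j\cdot(X-Vt)=K_j\cdot X-\omega_jt, \tag{3}
$$

where $\varphi$ is an odd function on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Here $V$ is the velocity of the pattern and $U$ is a mean current. On $\mathbb T^2$ we have $\nabla=K_1\partial_1+K_2\partial_2$ and $\partial_V:=V\cdot\nabla=\omega_1\partial_1+\omega_2\partial_2$. A bar denotes the mean value. With $u=U+\nabla\varphi$,

$$
\eta=B+\partial_V\varphi-\tfrac\delta2|u|^2-b\delta\Delta\partial_V\varphi,\qquad B:=\tfrac\delta2\,\overline{|u|^2}. \tag{4}
$$

This choice of $B$ gives $\bar\eta=0$, which is conservation of volume. The remaining equation is $F=0$, where

$$
\begin{aligned}
F={}&(\Delta-\partial_V^2)\varphi+\delta\left[(b\partial_V^2-a\Delta)\Delta\varphi+(B+\partial_V\varphi)\Delta\varphi+\partial_V|u|^2\right]\\
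&-\iota\delta^2\,\nabla\cdot\left[\left(\tfrac12|u|^2+b\Delta\partial_V\varphi\right)u\right].
\end{aligned}\tag{5}
$$

The value $\iota=1$ gives (1), and $\iota=0$ gives (2). The function $F$ is odd when $\varphi$ is odd.

At fixed $V,U,B$, the linearization of $F$ is $L=\delta P\Delta+S$, with the second-order operators

$$
\begin{aligned}
Pz={}&(b\partial_V^2-a\Delta)z-\iota\delta b\,\nabla\cdot(u\,\partial_Vz),\\
S\psi={}&(\Delta-\partial_V^2)\psi+\delta\left[(B+\partial_V\varphi)\Delta\psi+\Delta\varphi\,\partial_V\psi+2\partial_V(u\cdot\nabla\psi)\right]\\
&-\iota\delta^2\nabla\cdot\left[(u\cdot\nabla\psi)u+\left(\tfrac12|u|^2+b\Delta\partial_V\varphi\right)\nabla\psi\right].
\end{aligned}\tag{6}
$$

## 3 Plane waves. The cnoidal profile and its nondegeneracy

For a plane wave, (2) reduces to $(g')^2=\text{cubic}(g)$, where $g=f'$ [1]. A nonconstant periodic solution oscillates between two simple roots of the cubic, so it is a cnoidal function. In particular, the "superposition" solutions of [1] are single cnoidal waves written in another form.

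We need the long-wave limit of these waves. Let $\varphi$ depend on one phase, and put $U=0$, $\omega^2=\kappa^2(1+\delta v)$, $W=\kappa\varphi'$ and $\nu=(b-a)\kappa^2$. Then

$$
F=\delta\kappa\left(\nu W''-vW+\tfrac32W^2\right)'+O(\delta^2). \tag{7}
$$

Let $\mathsf K,\mathsf E$ be the complete elliptic integrals with parameter $m\in(0,1)$. The function $Y=\operatorname{dn}^2$ satisfies $Y''=-6Y^2+4(2-m)Y-2(1-m)$ and has mean $\mathsf E/\mathsf K$. Hence

$$
W(\theta)=\frac{4\nu\mathsf K^2}{\pi^2}\left[\operatorname{dn}^2\!\left(\frac{\mathsf K\theta}{\pi},m\right)-\frac{\mathsf E}{\mathsf K}\right],\qquad
v=\frac{4\nu\mathsf K}{\pi^2}\left[(2-m)\mathsf K-3\mathsf E\right] \tag{8}
$$

is an even $2\pi$-periodic solution of $\nu W''-vW+\frac32W^2=C_W$, where $C_W$ is a constant. It has zero mean.

**Lemma 1.** *We have $v>-\nu$. Let $H=\nu\partial^2-v+3W$. If $z$ is even and $2\pi$-periodic, $\bar z=0$, and $Hz$ is constant, then $z=0$.*

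*Proof.* Averaging the equation for $Y$ gives $3\overline{Y^2}=2(2-m)\mathsf E/\mathsf K-(1-m)$. The standard formulas for the derivatives of $\mathsf K$ and $\mathsf E$ then give

$$
\frac{dv}{dm}=\frac{6\nu\mathsf K^2}{\pi^2m(1-m)}\left(\overline{Y^2}-\overline Y^{\,2}\right)>0 .
$$

Since $v\to-\nu$ as $m\to0$, the first claim follows.

Next, $H\partial_mW=(dv/dm)W+\text{const}$, and $\partial_mW$ has zero mean. Pairing this identity with $z$ gives $\overline{Wz}=0$. The mean of $Hz$ is $3\overline{Wz}$, so $Hz=0$.

The function $z_1=2W+\theta W'$ satisfies $Hz_1=2vW+4C_W$. Green's formula on $[-\pi,\pi]$ yields

$$
0=\int_{-\pi}^{\pi}(zHz_1-z_1Hz)\,d\theta=2\pi\nu\,z(\pi)W''(\pi).
$$

Here $W''(\pi)\ne0$, because $W'$ is a nonzero solution of $HW'=0$ that vanishes at $\pi$. Thus $z(\pi)=z'(\pi)=0$, and $z=0$. ∎

## 4 Two oblique cnoidal waves. Exact doubly periodic solutions

### 4.1 The result

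Fix $\kappa_1,\kappa_2>0$ and $m_1,m_2\in(0,1)$. Let $W_j,v_j,\nu_j,H_j$ be the objects of Section 3 for $(\kappa_j,m_j)$. Let $\varphi_j$ be the odd primitive of $W_j/\kappa_j$, and put $\varphi^0=\varphi_1(\theta_1)+\varphi_2(\theta_2)$.

We call a Fourier mode $e_n=e^{in\cdot\theta}$ *axial* if $n_1n_2=0$ and *mixed* otherwise. The corresponding projections are $\Pi_{\rm ax}$ and $\Pi_{\rm mix}$.

**Theorem.** *For every $\varepsilon>0$ there is $\delta_0>0$ with the following property. For each $0<\delta<\delta_0$ there is a set $\Theta_\delta\subset(0,\pi)$ of measure greater than $\pi-\varepsilon$ such that, for every $\vartheta\in\Theta_\delta$, each of (1) and (2) has an exact $C^\infty$ solution of the form (3)–(4). Its wave vectors are exactly $K_1,K_2$, and*

$$
\eta=W_1(\theta_1)+W_2(\theta_2)+O(\delta),\qquad
\omega_j=\kappa_j\left(1+\tfrac12\delta v_j\right)+O(\delta^2),\qquad U=O(\delta). \tag{9}
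$$

*Moreover $\varphi=\varphi^0+O(\delta)$, and*

$$
\Pi_{\rm mix}\varphi=\delta\,\frac{1+2\cos\vartheta}{2(1-\cos\vartheta)}\,\big[W_1(\theta_1)\varphi_2(\theta_2)+\varphi_1(\theta_1)W_2(\theta_2)\big]+O(\delta^2). \tag{10}
$$

*The estimates hold in every $C^s$ norm, uniformly in $\vartheta\in\Theta_\delta$.*

The proof occupies Sections 4.2–4.7. Throughout, $\vartheta$ lies in a fixed compact interval $I\subset(0,\pi)$ of length greater than $\pi-\varepsilon/2$. The positive constants $c,C$ never depend on $\delta$ or $\vartheta$.

### 4.2 Small divisors

Put $\omega_j^0=\kappa_j(1+\delta v_j)^{1/2}$, and define $V_0$ by $V_0\cdot K_j=\omega_j^0$. Write $K_n=n_1K_1+n_2K_2$, $\langle n\rangle=(1+|n|^2)^{1/2}$ and $h=1-a/b$. Define

$$
\begin{aligned}
q(n)&=b(n\cdot\omega^0)^2-a|K_n|^2,\\
d(n)&=\delta q(n)-1+\frac{(n\cdot\omega^0)^2}{|K_n|^2}=q(n)\left(\delta+\frac1{b|K_n|^2}\right)-h .
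\end{aligned}\tag{11}
$$

At $\varphi=0$, $U=0$, $V=V_0$, the symbol of $L$ is $|K_n|^2d(n)$.

The form $q$ is positive at $(1,0)$ and negative when $K_n\perp V_0$. Therefore

$$
q=\sigma\ell_+\ell_-,\qquad \ell_\pm(n)=n_1-\rho_\pm n_2,\qquad \sigma=q(1,0)\ge c,
$$

with real, bounded and uniformly separated $\rho_\pm$. For a nonzero mode on the $j$-th axis, Lemma 1 gives

$$
d(n)=\delta\,(\nu_j|n|^2+v_j)(1+O(\delta))\ge c\,\delta|n|^2. \tag{12}
$$

**Proposition 2.** *Let $\gamma>0$ be small and let $\Lambda\ge1$. For each $\delta<\delta_1(\gamma,\Lambda)$, the following hold for all $\vartheta\in I$ outside a set of measure at most $C\gamma$, where $C$ is independent of $\gamma$ and $\Lambda$:*

- **(D1)** $|q(n)|\ge\gamma|n|^{-1/2}$ *for $n\ne0$;*
- **(D2)** $|d(n)|\ge\gamma\delta\,\langle\sqrt\delta\,n\rangle^{-1/2}$ *for $n\ne0$;*
- **(D3)** $|d(n)d(n')|\ge\Lambda\delta^2|n-n'|^{-5}$ *for distinct nonzero $n,n'$ that are not both axial.*

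*Proof.* We measure sets in $\tau=\cos\vartheta$. Note that $\omega^0$ does not depend on $\tau$. For axial modes, (D1) and (D2) hold when $\gamma$ is small.

*Condition (D1).* For mixed $n$ we have $|\partial_\tau q|=2a\kappa_1\kappa_2|n_1n_2|$. The excluded measure is at most $C\gamma\sum|n_1n_2|^{-1}|n|^{-1/2}\le C\gamma$. Condition (D1) implies

$$
|\ell_\pm(n)|\ge c\gamma|n|^{-3/2}. \tag{13}
$$

*Condition (D2).* For mixed $n$ and $0<\lambda\le\delta^{-1/4}$, let $\mathcal E_n(\lambda)$ be the set of $\tau$ where $|d(n)|\le\lambda\delta$. Put $r=\sqrt\delta\,|n|$. Expanding (11) gives

$$
d(n)=\delta d_1+n_1n_2\,d_2+O(\delta),\qquad d_1\asymp|n|^2,\quad d_2\asymp\delta+|n|^{-2},
$$

with $d_1,d_2>0$. Suppose that $\mathcal E_n(\lambda)$ is not empty. Since $|n_1n_2|d_2\ge c/|n|$, we get $|n|\ge c\delta^{-1/3}$. Then $\delta d_1$ is much larger than $(1+\lambda)\delta$, so

$$
|n_1n_2|\,(\delta+|n|^{-2})\asymp\delta|n|^2. \tag{14}
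$$

On $\mathcal E_n(\lambda)$, (11) gives $(n\cdot\omega^0)^2\ge c|K_n|^2$. Hence, on this set,

$$
|\partial_\tau d|=2\kappa_1\kappa_2|n_1n_2|\left(a\delta+\frac{(n\cdot\omega^0)^2}{|K_n|^4}\right)\ge c\,\delta|n|^2 .
$$

As $d$ is monotone in $\tau$, it follows that $|\mathcal E_n(\lambda)|\le C\lambda|n|^{-2}$.

By (14), $1\le\min_j|n_j|\le C|n|\min(1,r^2)$. A shell $r_1\le r<2r_1$ therefore contains at most $C\delta^{-1}r_1^2\min(1,r_1^2)$ such modes, and

$$
\sum_{r_1\le r<2r_1}|\mathcal E_n(\lambda)|\le C\lambda\min(1,r_1^2). \tag{15}
$$

Taking $\lambda=\gamma\langle r_1\rangle^{-1/2}$ and summing over dyadic $r_1$ proves (D2).

*Condition (D3).* Assume (D1) and (D2). Let $k=n'-n$ and $|d(n)|\le|d(n')|$. We may suppose that $|d(n)|<1$. Fix a number $k_0$, large in terms of $\gamma$ and $\Lambda$. There are three cases.

**Case 1: $r\ge\max(|k|,k_0)^4$.** By (11), $|q(n)|\le2/\delta$. So for one choice of sign, say $+$, we have $|\ell_+(n)|\le C|n|/r^2$ and $|\ell_-(n)|\ge c|n|$. In the identity

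$$
q(n')-q(n)=\sigma\ell_+(k)\ell_-(n)+\sigma\ell_+(n)\ell_-(k)+q(k),
$$

the first term has modulus at least $c\gamma|n||k|^{-3/2}$ by (13). It dominates the other two when $k_0$ is large and $\delta$ is small.

The change of $|K_n|^{-2}$ in (11) contributes at most $C\delta|n||k|r^{-4}$ to $d(n')-d(n)$, which is also negligible. Thus

$$
|d(n')|\ge\tfrac12|d(n')-d(n)|\ge c\gamma\delta|n||k|^{-3/2}.
$$

With (D2), the product is at least $c\gamma^2\delta^{3/2}|k|^{-3/2}$. This gives (D3) for small $\delta$.

**Case 2: $|k|\ge k_0$ and $r<|k|^4$.** By (D2), the product is at least $c\gamma^2\delta^2|k|^{-4}$. This suffices if $k_0\ge C\Lambda\gamma^{-2}$.

**Case 3: $|k|<k_0$ and $r<k_0^4$.** By (D2), condition (D3) can fail only if both divisors are at most $\lambda\delta$, with the fixed number $\lambda=Ck_0^2\Lambda/\gamma$. One of the modes is mixed, so both have length at least $c\delta^{-1/3}$. By (12), both are then mixed.

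We must therefore remove the sets $\mathcal E_n(\lambda)\cap\mathcal E_{n+k}(\lambda)$. By (15), the modes with $r<r_0$ contribute at most $C\lambda r_0^2$. Fix $r_0$ so that this is less than $\gamma$. Each remaining mode contributes at most $C\lambda\delta/r_0^2$. It suffices to show that, for each of the finitely many $k$, only $o(1/\delta)$ modes contribute.

Write $d(n)=D(\sqrt\delta\,n)$, where

$$
D(\xi)=q(\xi)\left(1+\frac1{b|K_\xi|^2}\right)-h .
$$

A contributing point $\xi=\sqrt\delta\,n$ satisfies $D=O(\delta)$ and $k\cdot\nabla_\xi D=O(\sqrt\delta)$ for some $\tau$. Let $Z$ be the compact set of $\xi$, with $r_0\le|\xi|\le k_0^4$, at which $D=k\cdot\nabla_\xi D=0$ for some $\tau\in\cos I$ when $\omega^0=(\kappa_1,\kappa_2)$. By compactness, the contributing points lie within distance $o(1)$ of $Z$. The count follows if $Z$ has zero area.

For fixed $\tau$, on the curve $D=0$ we have

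$$
q=\frac{hb|K_\xi|^2}{1+b|K_\xi|^2},\qquad \xi\cdot\nabla_\xi D=2q>0 .
$$

So the curve is smooth. It contains no straight segment: along a line, the left side of the first identity is a polynomial, whereas the right side is a bounded nonconstant rational function.

The points of the curve with tangent parallel to $k$ form a semialgebraic set. If it were infinite, it would contain an arc, and this arc would be a segment. It is therefore finite for each $\tau$. Hence $Z$ is semialgebraic of dimension at most one, and has zero area. ∎

We now fix $\gamma$ so that $C\gamma<\varepsilon/2$. Constants may depend on $\gamma$ from here on. Sections 4.3–4.5 use only (D1), so their constants do not depend on $\Lambda$.

### 4.3 Tame estimates

We use the calculus of smooth tame maps [13], with Sobolev norms $\|\cdot\|_s$. Products, derivatives, compositions, inversion of diffeomorphisms and Fourier multipliers of polynomial growth are smooth tame operations. We need the following result.

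**Nash–Moser theorem** [13, Theorems II.3.1.1 and III.1.1.1]. *Let $G$ be a smooth tame map from an open subset of a tame space to a tame space. Suppose that $DG(\varphi)$ is invertible for all $\varphi$, and that $(\varphi,g)\mapsto DG(\varphi)^{-1}g$ is continuous and tame. Then $G$ is locally invertible, with smooth tame local inverses.*

Continuity of the inverse follows from its tame estimate and the identity $M^{-1}-M'^{-1}=M^{-1}(M'-M)M'^{-1}$.

To obtain neighborhoods and constants independent of $(\delta,\vartheta)$, we apply the theorem to bounded families of functions indexed by $(\delta,\vartheta)$, with the norms $\sup_{\delta,\vartheta}\|\cdot\|_s$. Splitting into Fourier shells $e^j\le\langle n\rangle<e^{j+1}$ shows that these families, and the odd ones, form tame spaces. By local uniqueness, the inverse of a map acting on each member separately also acts on each member separately. Below, "tame" always has this uniform meaning.

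The unknown ranges over the odd functions with $\|\varphi-\varphi^0\|_{s_0}<\varepsilon_0$, where $s_0$ is large and $\varepsilon_0$ is small. A linear operator $M(\varphi)$ is tame if, for some fixed $e$ and all $s\ge0$,

$$
\|Mz\|_s\le C_s\left(\|z\|_{s+e}+\|\varphi\|_{s+e}\|z\|_e\right).
$$

For an operator with Fourier matrix $M(n',n)$, put

$$
|M|_s=\sum_k\langle k\rangle^s\sup_n|M(n+k,n)| .
$$

Convolution estimates give

$$
\begin{aligned}
|MM'|_s&\le C_s(|M|_s|M'|_0+|M|_0|M'|_s),\\
\|Mz\|_s&\le C_s(|M|_0\|z\|_s+|M|_s\|z\|_0),\\
|M^j|_s&\le j^{s+1}|M|_0^{j-1}|M|_s .
\end{aligned}\tag{16}
$$

In particular, $|(1+M)^{-1}-1|_s\le C_s|M|_s$ when $|M|_0\le\frac12$. Multiplication by a function $g$ satisfies $|g|_s\le C_s\|g\|_{s+2}$.

### 4.4 Characteristic coordinates. Choice of the velocity and the mean current

The coefficients of the hyperbolic operator $P$ depend on $\varphi$, and so do its rotation numbers. We use $V$ and $U$ to keep these numbers, and two further constants, at their reference values.

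**Lemma 3.** *Let $\rho$ be one of $\rho_\pm$. For a smooth function $\varrho$ close to $\rho$ there is a unique small pair $(\chi,\lambda)$, with $\bar\chi=0$ and $\lambda\in\mathbb R$, such that*

$$
\varrho=\lambda+\frac{\rho+\partial_1\chi}{1+\partial_2\chi}. \tag{17}
$$

*The map $\varrho\mapsto(\chi,\lambda)$ is smooth tame and commutes with translations. If $\varrho$ is even, then $\chi$ is odd.*

*Proof.* The linearization of (17) is

$$
\big(\partial_1-(\varrho-\lambda)\partial_2\big)\dot\chi=(1+\partial_2\chi)(\dot\varrho-\dot\lambda).
$$

In the coordinates $(\theta_1,\theta_2+\chi)$, the vector field on the left is $\partial_1-\rho\partial_2$. Choose $\dot\lambda$ so that the right side has zero mean in these coordinates. By (13) the equation is then solvable, with a loss of $\frac32$ derivatives, and the condition of zero mean fixes $\dot\chi$. The Nash–Moser theorem applies. The symmetries follow from uniqueness. ∎

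Let $\mathbf a$ be the list of coefficients of $P$ and $S$. Let $\mathbf a^0$ be the list for $P^0=b\partial_{V_0}^2-a\Delta$ and $S^0=\Delta-\partial_{V_0}^2$. The following construction applies to any list near $\mathbf a^0$.

The principal part of $P$ is a multiple of $(\partial_1-\varrho_+\partial_2)(\partial_1-\varrho_-\partial_2)$, with $\varrho_\pm$ near $\rho_\pm$. Lemma 3 gives pairs $(\chi_\pm,\lambda_\pm)$. Define new coordinates $\tilde\theta$ on $\mathbb T^2$ by

$$
\rho_\pm\tilde\theta_1+\tilde\theta_2=\rho_\pm\theta_1+\theta_2+\chi_\pm(\theta). \tag{18}
$$

Let $\mathcal J$ be the operator that expresses a function in these coordinates, and write $\tilde P=\mathcal JP\mathcal J^{-1}$, and likewise for $S,\Delta,L$. With $D_\pm=\partial_1-\rho_\pm\partial_2$ in the new coordinates,

$$
\tilde P=\sigma\mu\left(D_+D_-+N_+D_+^2+N_-D_-^2+A_+D_++A_-D_-\right), \tag{19}
$$

where the function $\mu$ is close to $1$. If $\lambda_\pm=0$, then $\partial_1-\varrho_\pm\partial_2$ annihilates the right side of (18). Both functions in (18) are then characteristic, so $N_+=N_-=0$.

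Let $g_\pm$ be the ratio of the principal symbols of $\tilde S$ and $\tilde\Delta$ at $\xi_\pm=(\rho_\pm,1)$. Define

$$
h_\pm=\overline{g_\pm/\mu-\delta\sigma A_+A_-},\qquad
\Gamma(\mathbf a)=(\lambda_+,\ \lambda_-,\ h_+-h,\ h_--h).
$$

The map $\Gamma$ is smooth tame and invariant under translations. Since $q(\xi_\pm)=0$, we have $\Gamma(\mathbf a^0)=0$.

Now set

$$
V=V_0+\delta^2V',\qquad U=\delta U',\qquad p=(V',U')\in\mathbb R^4 .
$$

**Lemma 4.** *For small $\delta$ there is a bounded smooth tame function $p(\varphi)$ for which $\Gamma=0$.*

*Proof.* By (4) and (6),

$$
\mathbf a=\mathbf a^0+\delta\mathbf a_1(\varphi)+\delta^2\mathbf a_2(\varphi,p),\qquad \overline{\mathbf a_1}=0. \tag{20}
$$

Up to $O(\delta^3)$, the parameter $p$ changes $P$ and $S$ by the constant-coefficient operators

$$
\delta^2b\,\partial_{V_0}\partial_{2V'-\iota U'}\qquad\text{and}\qquad 2\delta^2\,\partial_{V_0}\partial_{U'-V'},
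$$

respectively. The linear functional $D\Gamma(\mathbf a^0)$ is translation invariant, so it annihilates $\mathbf a_1$. Taylor's formula gives

$$
\delta^{-2}\Gamma=Jp+\Gamma_2(\varphi)+\delta\,\Gamma_3(\varphi,p),
$$

where $\Gamma_2,\Gamma_3$ are smooth tame and $J$ is a $4\times4$ matrix.

We compute the kernel of $J$ on constant coefficients, for which $\chi_\pm=0$ and $\lambda_\pm=\varrho_\pm-\rho_\pm$. The vectors $K_{\xi_\pm}$ are independent, and $V_0\cdot K_{\xi_\pm}\ne0$. The first two components of $Jp=0$ say that $(2V'-\iota U')\cdot K_{\xi_\pm}=0$, so $2V'=\iota U'$. Then $P$ is unchanged to first order, and the last two components give $U'=V'$. As $\iota\ne2$, we get $p=0$.

The matrix $J$ depends continuously on $(\delta,\vartheta)$ up to $\delta=0$, so $J^{-1}$ is bounded. For small $\delta$, the contraction principle solves $\Gamma=0$ in a fixed large ball. Implicit differentiation shows that the solution is smooth tame. ∎

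From now on $p=p(\varphi)$. Since $\varphi$ is odd, $\chi_\pm$ and $A_\pm$ are odd, and $\mu$ is even.

### 4.5 Reduction of the linearized operator

We next remove the first-order terms in (19). Let $\Pi_+$ project onto the modes with $|\ell_+(n)|\le|\ell_-(n)|$, and let $\Pi_-=1-\Pi_+$. Define $D_\pm^{-1}$ to vanish on constants. The multipliers $D_\mp^{-1}\Pi_\pm$ are $O(\langle n\rangle^{-1})$. Put

$$
\zeta_\pm=-D_\pm^{-1}A_\mp,\qquad E_\pm=A_\pm+D_\mp\zeta_\pm,\qquad C_\pm=-D_\mp A_\mp-A_+A_- .
$$

The functions $A_\pm$ have zero mean, so $D_\pm\zeta_\pm=-A_\mp$. For $P_1=D_+D_-+A_+D_++A_-D_-$, a direct calculation gives

$$
e^{-\zeta_\pm}P_1e^{\zeta_\pm}=D_+D_-+E_\pm D_\pm+C_\pm .
$$

Hence $P_1\mathcal A=\mathcal B\,D_+D_-+\mathcal C$, where

$$
\mathcal A=\sum_\pm e^{\zeta_\pm}\Pi_\pm,\qquad
\mathcal B=\sum_\pm e^{\zeta_\pm}(1+E_\pm D_\mp^{-1})\Pi_\pm,\qquad
\mathcal C=\sum_\pm e^{\zeta_\pm}C_\pm\Pi_\pm .
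$$

Let $\Delta_*$ be $\tilde\Delta$ minus the projection onto constants. It equals $\tilde\Delta$ on odd functions, and $\tilde P\Delta_*=\tilde P\tilde\Delta$. Write $\Delta_*=(1+M_*)\Delta_*^0$, where $\Delta_*^0$ is its value at $\mathbf a^0$. By (16) and (20), the operators $\mathcal A$, $\mathcal B$ and $1+M_*$ are $1+O(\delta)$ and have tame inverses. We obtain

$$
\begin{aligned}
T&:=\mathcal B^{-1}\mu^{-1}\tilde L\,\Delta_*^{-1}\mathcal A=\delta\sigma D_+D_-+R,\\
R&=\mathcal B^{-1}\left(\delta\sigma\,\mathcal C+\mu^{-1}\tilde S\Delta_*^{-1}\mathcal A\right).
\end{aligned}\tag{21}
$$

All these operators commute with $\theta\mapsto-\theta$. At $\mathbf a^0$, the operator $R$ is the multiplier $R^0(n)=1-(n\cdot\omega^0)^2/|K_n|^2$, and $T$ is the multiplier $-d(n)$, for $n\neq0$.

Put $\epsilon_\pm(n)=(1+|\ell_\pm(n)|)/\langle n\rangle$.

**Lemma 5.** *We have $R=R^0+\delta R^1$, where*

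$$
|R^1|_s\le C_s(1+\|\varphi\|_{s+e}),\qquad |R^1(n,n)|\le C\delta. \tag{22}
$$

*Moreover, for either sign and $n\ne0$,*

$$
|R(n,n)-R^0(n)|\le C\epsilon_\pm(n). \tag{23}
$$

*Proof.* The operator $R$ is built by sums, products and Neumann series from two kinds of factors. These are multiplications by coefficient functions, and the bounded multipliers $\Pi_\pm$, $D_\mp^{-1}\Pi_\pm$, $\partial_i\partial_j(\Delta_*^0)^{-1}$ and $\partial_i(\Delta_*^0)^{-1}$.

Each coefficient function $g$ is a smooth tame function of $\mathbf a$ that commutes with translations. Its derivative at $\mathbf a^0$ therefore maps $\mathbf a_1$ to a function of zero mean. By (20), $g=g^0+O(\delta)$ and $\bar g=g^0+O(\delta^2)$, with $g^0$ constant. So every factor has the form $M^0+\delta M^1$, with $M^0$ diagonal and $M^1$ satisfying (22). By (16), this form is preserved by sums, products and the inverses that occur. This proves (22).

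For (23), fix a sign. For a bounded operator $M$ and a smooth function $g$, write $M\sim g$ if

$$
\|(M-g)e_n\|_0\le C\epsilon_\pm(n)\quad\text{for all }n .
$$

Each multiplier listed above is $\sim$ its limit along the line $\ell_\pm=0$. Since $\epsilon_\pm(n+k)\le C\langle k\rangle^2\epsilon_\pm(n)$, the identities

$$
MM'-gg'=M(M'-g')+(M-g)g',\qquad M^{-1}-g^{-1}=-M^{-1}(M-g)g^{-1}
$$

show that $\sim$ respects products and inverses. Thus

$$
\mathcal A\sim e^{\zeta_\pm},\qquad \mathcal B\sim e^{\zeta_\pm},\qquad \mathcal C\sim e^{\zeta_\pm}C_\pm,\qquad \tilde S\Delta_*^{-1}\sim g_\pm .
$$

It follows that $R\sim\delta\sigma C_\pm+g_\pm/\mu$. This function has mean $h_\pm$, and $h_\pm=h$ by Lemma 4. So $R(n,n)=h+O(\epsilon_\pm(n))$. The same estimate holds for $R^0(n)$, which proves (23). ∎

### 4.6 Inversion of the linearized operator

By (5), we can write

$$
F=Q\varphi+\delta F_1,\qquad L=Q+\delta L_1,\qquad Q=-2\kappa_1\kappa_2(1-\cos\vartheta)\,\partial_1\partial_2, \tag{24}
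$$

with $F_1$ smooth tame and $L_1$ tame. The operator $Q$ annihilates the axial modes. It is invertible on the mixed ones.

**Proposition 6.** *One can fix $\Lambda$ and $\varepsilon_0$ so that the following holds for small $\delta$. If (D1)–(D3) are satisfied, then $L$ is bijective on smooth odd functions, and $\delta L^{-1}$ is tame.*

*Proof.* By (21) it suffices to treat $T$. On odd functions define

$$
\mathcal N=|d|^{-1/2}\,T\,|d|^{-1/2},
$$

where $|d|$ is the multiplier $|d(n)|$.

*Step 1: the diagonal.* We claim that

$$
|T(n,n)+d(n)|\le\tfrac12|d(n)|. \tag{25}
$$

By (22), the left side is at most $C_1\delta^2$. So we may assume $|d(n)|<2C_1\delta^2$. Then (D2) forces $|n|\ge c\delta^{-5/2}$. By (11) we have $|q(n)|\le2/\delta$, so $|\ell_\pm(n)|\le1$ for one sign.

By (23), the left side of (25) is now at most $C/|n|$. By (D2), $|d(n)|\ge c\delta^{3/4}|n|^{-1/2}$. The ratio of the two is at most $C\delta^{-3/4}|n|^{-1/2}\le C\delta^{1/2}$. This proves (25).

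*Step 2: off-diagonal entries involving a mixed mode.* By (D3), such an entry is bounded by $\Lambda^{-1/2}|n-n'|^{5/2}|R^1(n',n)|$. These entries form an operator on $L^2$ of norm at most $\Lambda^{-1/2}|R^1|_3\le C\Lambda^{-1/2}$.

*Step 3: the axial block.* Let $\mathcal N_{\rm ax}=\Pi_{\rm ax}\mathcal N\Pi_{\rm ax}$. We compare it with

$$
\mathcal N_0=\bigoplus_{j=1,2}\Omega_j\,\partial_jH_j\partial_j^{-1}\,\Omega_j,\qquad \Omega_j=(v_j-\nu_j\partial_j^2)^{-1/2},
$$

acting on odd functions of $\theta_1$ and of $\theta_2$. The operator $\mathcal N_0+1$ is compact, and Lemma 1 shows that $\mathcal N_0$ is injective. So $\mathcal N_0$ is invertible. It does not depend on $\delta$ or $\vartheta$.

By (12) and (22), the diagonal entries of $\mathcal N_{\rm ax}$ are $-1+O(\delta)$. Its other entries are at most $C|R^1(n',n)|/(|n||n'|)$. Hence the entries of $\mathcal N_{\rm ax}+1$ with $\max(|n|,|n'|)>N$ form an operator of norm $O(N^{-1}+\delta)$. The same is true of $\mathcal N_0+1$.

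Now fix nonzero axial $n,n'$. In (21) we have

$$
\mathcal J^{-1}\Delta_*^{-1}\mathcal Ae_n=-|K_n|^{-2}e_n+O(\delta)\quad\text{in }H^5,
$$

and $\mathcal B^{-1}\mu^{-1}\mathcal J=1+O(\delta)$ from $H^1$ to $L^2$. Since $Qe_n=0$ and $\Pi_{\rm ax}Q=0$, it follows that

$$
T(n',n)=-\delta|K_n|^{-2}L_1(n',n)+O(\delta^2).
$$

At $\varphi=\varphi^0$ and $\delta=0$, the axial block of $L_1$ is $\bigoplus_j\kappa_j^2\,\partial_jH_j\partial_j$, the linearization of (7). There are no cross terms, because the product of mean-zero functions of $\theta_1$ and of $\theta_2$ has only mixed modes. With (12), we obtain

$$
\mathcal N(n',n)=\mathcal N_0(n',n)+O(\delta+\varepsilon_0).
$$

Choose $N$ large, and then $\varepsilon_0$ and $\delta$ small. Then $\|\mathcal N_{\rm ax}^{-1}\|\le2\|\mathcal N_0^{-1}\|$.

By Step 1, the diagonal of $\mathcal N$ on the mixed modes has an inverse of norm at most $2$. We now fix $\Lambda$ so large that the operator of Step 2 is a small perturbation. Then $\mathcal N$ is invertible on odd $L^2$ functions, with a uniformly bounded inverse.

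*Step 4: higher norms.* Steps 1–3 also give $|\mathcal N|_s\le C_s(1+|R^1|_{s+3})$. Let $w(n)=\min(\langle n\rangle,w_0)$, with $w_0$ a large number. For $s\ge1$,

$$
|w(n+k)^s-w(n)^s|\le C_s\left(|k|\,w(n)^{s-1}+|k|^s\right).
$$

Commuting the multiplier $w^s$ with $\mathcal N$ and using the $L^2$ bound, we get

$$
\|w^sz\|_0\le C\|w^s\mathcal Nz\|_0+C_s\left(|\mathcal N|_1\|w^{s-1}z\|_0+|\mathcal N|_s\|z\|_0\right).
$$

Interpolation absorbs the term with $w^{s-1}$. Letting $w_0\to\infty$ shows that $\mathcal N^{-1}$ is tame.

Finally, (D2) gives $|d(n)|^{-1/2}\le C\delta^{-1/2}\langle n\rangle^{1/4}$, and $|d(n)|\le C\langle n\rangle^2$. So $T$ is bijective on smooth odd functions, and $\delta T^{-1}$ is tame. ∎

### 4.7 Proof of the theorem

Take $\Lambda$ and $\varepsilon_0$ that work for both values of $\iota$. Let $\Theta_\delta$ be the set of $\vartheta\in I$ satisfying (D1)–(D3). By Proposition 2, its measure exceeds $\pi-\varepsilon$ for small $\delta$.

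With $p=p(\varphi)$, define

$$
G(\varphi)=\left(\Pi_{\rm mix}+\delta^{-1}\Pi_{\rm ax}\right)F=Q\varphi+\delta\,\Pi_{\rm mix}F_1+\Pi_{\rm ax}F_1 .
$$

This map is smooth tame, and its zeros are the zeros of $F$. We have $Q\varphi^0=0$. By (7), $\Pi_{\rm ax}F_1(\varphi^0)=O(\delta)$, since the products of the two waves have only mixed modes. Therefore

$$
G(\varphi^0)=O(\delta)\quad\text{in every norm}. \tag{26}
$$

The derivative is $DG=(\Pi_{\rm mix}+\delta^{-1}\Pi_{\rm ax})(L+\mathcal R)$, where $\mathcal R$ accounts for the variation of $p$ and $B$. By (4) and (5), $\mathcal R$ has rank at most five and $\delta^{-2}\mathcal R$ is tame. By Proposition 6, inverting $L+\mathcal R$ reduces to inverting a $5\times5$ matrix of the form $1+O(\delta)$. So $L+\mathcal R$ is bijective, and $\delta(L+\mathcal R)^{-1}$ is tame.

Write $L+\mathcal R=Q+\delta L_2$, with $L_2$ tame. For odd $g$, the solution of $DG\,\psi=g$ is

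$$
\psi=\psi_0+\delta(L+\mathcal R)^{-1}\left(\Pi_{\rm ax}g-L_2\psi_0\right),\qquad \psi_0=Q^{-1}\Pi_{\rm mix}g .
$$

Thus $DG^{-1}$ is tame, **uniformly in $\delta$**.

By the Nash–Moser theorem, $\varphi\mapsto G(\varphi)-G(\varphi^0)$ has a smooth tame inverse on a neighborhood of zero that is independent of $(\delta,\vartheta)$. By (26), this neighborhood contains $-G(\varphi^0)$ for small $\delta$. We obtain a smooth $\varphi$ with $F=0$. The tame bound on the derivative of the inverse gives $\varphi=\varphi^0+O(\delta)$ in every norm. The estimates (9) follow from (4) and the boundedness of $p$.

Finally, the mixed part of the equation reads

$$
Q\,\Pi_{\rm mix}\varphi=-\delta\,\Pi_{\rm mix}F_1(\varphi^0)+O(\delta^2)
=-\delta(1+2\cos\vartheta)(\kappa_1\partial_1+\kappa_2\partial_2)(W_1W_2)+O(\delta^2).
$$

Applying $Q^{-1}$ gives (10). ∎

### 4.8 Examples of wave patterns

For the ideal fluid, $\nu_j=\kappa_j^2/3$. The crest-to-trough height of $W_j$ is

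$$
\frac{4\kappa_j^2\,m_j\,\mathsf K(m_j)^2}{3\pi^2}.
$$

It takes every positive value as $m_j$ runs through $(0,1)$. So both wavelengths and both scaled heights can be prescribed. For small $m_j$ the components are nearly sinusoidal. For $m_j$ near $1$ the surface is a net of narrow ridges separated by flat troughs.

Take two equal components $W$ with wave number $\kappa$, and turn the $x$ axis to the bisector of $K_1$ and $K_2$. With $k=\kappa\cos\frac\vartheta2$ and $l=\kappa\sin\frac\vartheta2$,

$$
\eta=W(kx-ly-\omega_1t)+W(kx+ly-\omega_2t)+O(\delta).
$$

This is a diamond pattern moving with speed $1/\cos\frac\vartheta2+O(\delta)$. It is not constant along any direction.

Formula (10) describes the interaction. To first order, each wave shifts the phase of the other in proportion to its own potential, as in the formal theory [2, 3]. This term vanishes at $\vartheta=2\pi/3$.

Every angle can be reached in the limit. Given any $\vartheta\in(0,\pi)$, apply the theorem with $\varepsilon=1,\frac12,\frac13,\dots$ and pass from one value to the next slowly as $\delta\to0$. This gives exact solutions for all small $\delta$, with angles $\vartheta_\delta\to\vartheta$, whose profiles converge to $W_1+W_2$ in $C^\infty(\mathbb T^2)$.

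## 5 Conclusions

We have constructed exact two-phase traveling waves of the first-order Boussinesq system (1) and of the Benney–Luke equation (2). They lie in the regime for which these equations were derived: small parameters $\alpha\approx\beta$, with scaled heights and wavelengths of order one. Each component is a fully nonlinear cnoidal wave. The plane periodic waves of [1] are thus the building blocks of a larger family that has no (1+1)-dimensional counterpart.

The theorem does not give an explicit value of $\delta_0$, and it allows a mean current of order $\delta$. It leaves open the excluded angles, the stability of the patterns, and the corresponding statement for the full Euler equations.
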